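\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{theoremAprime}{Theorem A'}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\cR{\mathcal{R}}
\def\inte{\operatorname{int}}
\def\supp{\operatorname{supp}}
\def\Fix{\operatorname{Fix}}

\begin{document}

\title{A short proof of renormalization for mildly dissipative\\ diffeomorphisms of the disc with zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier, Pujals and Tresser have shown that a mildly dissipative diffeomorphism of the disc with zero entropy is renormalizable unless all its orbits converge to fixed points, and infinitely renormalizable unless it is generalized Morse-Smale. We give a short proof of both results, under the same hypotheses. It rests on a description of the fixed prime ends of an invariant continuum, which both excludes cycles and produces trapping discs.
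\end{abstract}

\tableofcontents

\section{Introduction}

A unimodal map with zero entropy either exchanges two intervals or has only orbits that converge to fixed points. Repeating this alternative gives the period doubling cascade. The argument relies on the order of the interval, and finding a substitute on surfaces is a central problem in the study of the transition to chaos. Crovisier, Pujals and Tresser~\cite{CPT} solved it for a class of embeddings of the disc introduced in~\cite{CP}, which covers the H\'enon maps whose Jacobian has modulus below $1/4$. The purpose of this paper is to give a much shorter proof of their theorem, in which the order is provided by a circle of prime ends.

\paragraph{a -- Mild dissipation.}
Let $\DD$ be the closed unit disc; a \emph{disc} is any set homeomorphic to it. A \emph{chord} is an arc in $\DD$ which meets $\partial\DD$ exactly at its two endpoints. Its \emph{sides} are the two components of its complement in $\DD$.

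\begin{definition}
A $C^r$ embedding $f\colon\DD\to\inte\DD$, $r>1$, with $|\det Df|<1$ is \emph{mildly dissipative} if the stable manifolds of its ergodic measures separate the disc: whenever $\mu$ is ergodic and not carried by a hyperbolic sink, the stable manifold of $\mu$-almost every $x$ contains a chord $W(x)$ through $x$.
\end{definition}

The diameter of $f^n(W(x))$ then tends to $0$. The iterates of $f$ are also mildly dissipative.

\paragraph{b -- Renormalization.}
A disc $D\subset\DD$ has \emph{period $k$} if it is disjoint from $f(D),\dots,f^{k-1}(D)$ and contains $f^k(D)$. It is \emph{trapping} if moreover $f^k(D)\subset\inte D$. One calls $f$ \emph{renormalizable} if some disc has period $k>1$. The main theorem of~\cite{CPT} is the following.

\begin{theorem}\label{t.main}
Let $f$ be mildly dissipative, with zero topological entropy. If $f$ is not renormalizable, then every forward orbit converges to a fixed point.
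\end{theorem}

One calls $f$ \emph{infinitely renormalizable} if it has a nested sequence of trapping discs whose periods tend to infinity. It is \emph{generalized Morse-Smale} if its periods are bounded and if the $\omega$-limit set of each point, and the $\alpha$-limit set of each point having a full backward orbit, are periodic orbits. We obtain at the same time the dichotomy of~\cite{CPT}.

\begin{theorem}\label{t.dichotomy}
Let $f$ be mildly dissipative, with zero topological entropy. If $f$ has a non-atomic ergodic measure, it is infinitely renormalizable. Otherwise it is generalized Morse-Smale.
\end{theorem}

Periodic points are allowed to be non-hyperbolic and non-isolated, and $f$ may reverse the orientation. We also show that finitely many periodic discs contain all the recurrence, except for orbits of bounded period (Theorem~A' in Section~\ref{ss.global}). The result of~\cite{CPT} on the arithmetic of the set of periods is a separate statement, which we do not reprove.

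\paragraph{c -- Earlier work.}
The proof in~\cite{CPT} excludes cycles of periodic orbits, then builds trapping discs, and then renormalizes. We keep this order. In~\cite{CPT} these steps require a closing lemma inside invariant continua, two constructions of Pixton discs, a hierarchy of the periodic points (chains, stabilized and decorated orbits) and, for the dichotomy, a finiteness theorem for stabilized orbits. None of these is needed here.

Some elementary ingredients are adapted from that paper, with new proofs: the topological inclination lemma (our Lemma~\ref{l.continuum}), the grouping of the fixed points into finitely many pieces which are then trapped by induction (Lemmas~\ref{l.blocks} and~\ref{l.gluing}), and the horseshoe created by a cycle of intersections (Proposition~\ref{p.horseshoe}). The mechanism behind the last one goes back to Gavrilov and Shilnikov; see~\cite{BW,HW} for degenerate contacts. In Section~\ref{ss.aperiodic}, the two-sided recurrence and the choice of the iterate $f^k$ are taken from the proof of the closing lemma in~\cite{CP}; see also~\cite{CP2}.

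Prime ends have long been used in related problems. The area argument of Lemma~\ref{l.free} is due to Cartwright and Littlewood~\cite{CL}, and Mather~\cite{Ma} applied prime ends to the invariant branches of conservative maps. Alligood and Yorke~\cite{AY} related the accessible points of a basin boundary to the stable manifolds of hyperbolic saddles; see also~\cite{AS}. Theorem~\ref{t.prime} below is an analogue for unstable manifolds, without hyperbolicity. Koropecki and Passeggi~\cite{KP} proved that a translation line which accumulates on no fixed point spirals towards an attractor, and Proposition~\ref{p.attractor} is a relative version of this for dissipative maps. Le Calvez and Tal~\cite{LT} described the transitive sets of sphere homeomorphisms without horseshoe by forcing theory.

No result of these papers is assumed. We only use textbook facts on invariant manifolds, Conley's theory, prime ends and the fixed point index.

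\paragraph{d -- Summary of the proof.}
Let $K$ be an invariant continuum with a fixed prime end. A small crosscut around that prime end which is disjoint from its image is mapped inwards, because $f$ contracts the area. If we draw the crosscut on the boundary of a well chosen box, it can escape only in one way: by turning around the corner of a quadrant which is free of $K$. It follows that the accessible points of $K$ are fixed or lie on unstable branches (Theorem~\ref{t.prime}). We apply this twice to the closure of an unstable branch.

\smallskip\noindent\emph{No cycle.}
If a branch accumulates on its base point $p$, then its closure touches $W(p)$ at an accessible point. This point lies on a branch, so the accumulation yields a true intersection. Repeating, we get a cycle of intersections, and a horseshoe.

\smallskip\noindent\emph{Trapping discs.}
Every prime end converges to a fixed one. In order to trap the accumulation set of a branch, it is therefore enough to trap its fixed points, and this is done by induction. Orbits of higher period and aperiodic measures play no role.

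\smallskip\noindent\emph{Renormalization.}
Periodic points are now isolated from the rest of the chain-recurrent set. Attractors which avoid suitable chords then provide the periodic discs.

\paragraph{e -- Organization of the paper.}
Section~\ref{s.prelim} contains the preliminaries and Section~\ref{s.prime} the theorem on prime ends. Sections~\ref{s.cycle}, \ref{s.trapping} and~\ref{s.renormalization} carry out the three steps above. The map $f$ is mildly dissipative throughout.

\section{Attractors and fixed points}\label{s.prelim}

We first record two consequences of the dissipation and recall Conley's theory. We then describe the fixed points and their unstable branches.

\subsection{Dissipation}
A set $X$ is \emph{invariant} if $f(X)=X$. Invariant sets lie in $\Lambda:=\bigcap_{n\geq0}f^n(\DD)$, which has zero area. For $X\subset\DD$ we consider the compact invariant set $\omega(X):=\bigcap_n\overline{\bigcup_{j\geq n}f^j(X)}$.

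Since the area of $f^n(\DD)$ tends to $0$, all the points of $f^n(X)$ are close to the boundary of $f^n(X)$ when $n$ is large. Hence, with boundaries taken in the plane,
\begin{equation}\label{e.area}
\omega(X)\subset\omega(\partial X).
\end{equation}

A bounded open set whose boundary lies in $\Lambda$ is contained in each disc $f^n(\DD)$, so it is empty. Thus no compact subset of $\Lambda$ separates the plane. The union of a continuum $K$ with an arc which has its endpoints in $K$, but is not contained in $K$, does separate the plane. Therefore:
\begin{equation}\label{e.arc}
\text{\emph{a continuum $K\subset\Lambda$ contains every arc of $\Lambda$ whose endpoints are in $K$.}}
\end{equation}

\subsection{Attractors}
An \emph{attractor} is a compact invariant set $A$, possibly empty, each point of which has a neighborhood $V$ with $\omega(V)\subset A$. Its \emph{basin} is the open set $\{x:\omega(x)\subset A\}$. Finite unions and intersections of attractors are attractors. A point whose backward orbit accumulates on $A$ belongs to $A$. Every compact subset of the basin is interior to a compact set $N_0$ with $f(N_0)\subset\inte N_0$ and $\omega(N_0)=A$.

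We use the following properties of the chain-recurrent set $\cR$; see~\cite{Co,Ak}.
\begin{itemize}
\item[(C1)] $\cR$ is compact, invariant, and the same for all iterates of $f$. It contains the $\alpha$- and $\omega$-limit sets of all points.
\item[(C2)] A point $x$ is outside $\cR$ if and only if there is an attractor which does not contain $x$ but whose basin does.
\item[(C3)] If $\cR$ is split into two disjoint compact invariant sets, then for two points in different parts there is an attractor containing exactly one of them.
\end{itemize}

\begin{lemma}\label{l.discs}
Let $A$ be an attractor.
\begin{enumerate}
\item Each compact subset $X\subset\inte\DD$ of the basin lies in a finite disjoint union of discs $N\subset\inte\DD$ with $f(N)\subset\inte N$ and $\omega(N)=A$.
\item $A$ has finitely many components. A component of period $k$ contains a fixed point of $f^k$ and has arbitrarily small neighborhoods which are trapping discs of period $k$.
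\end{enumerate}
\end{lemma}
\begin{proof}
Take $N_0$ as above, and a compact surface with boundary $N_1\subset N_0\cap\inte\DD$ containing $X\cup f(N_0)$ in its interior. Then $f(N_1)\subset\inte N_1$. Filling the holes of $N_1$ gives a finite disjoint union of discs $N$ with $\partial N\subset N_1$. The boundary of each disc is mapped into the interior of one of them, so $f(N)\subset\inte N$. Moreover $\omega(N)=A$ by~\eqref{e.area}.

Since $f(A)=A$, the map induced by $f$ on the set of discs which meet $A$ is a permutation. If $D$ is one of them and has period $k$, then $A\cap D$ is the decreasing intersection of the trapping discs $f^{kn}(D)$. It is thus connected, and Brouwer's theorem gives the fixed point.
\end{proof}

\subsection{Dynamics near a fixed point}
Let $q$ be a fixed point which is not a hyperbolic sink. Its eigenvalues $\lambda,\sigma$ are real, with $|\lambda|<1\leq|\sigma|$ and $|\lambda\sigma|<1$. Mild dissipation gives a chord $W(q)$ in its strong stable manifold, and the arcs $f^n(W(q))$ decrease to $\{q\}$. Hence a compact invariant set which meets $W(q)$ contains $q$, and $W(q)$ contains no non-empty invariant set other than $\{q\}$. Distinct fixed points have disjoint chords.

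By the center manifold theorem and the reduction principle~\cite{HPS,PT,KiP}, there are continuous coordinates $(u,s)$ centered at $q$ in which
\begin{equation}\label{e.chart}
f(u,s)=(g(u),\lambda s).
\end{equation}
Here $\{u=0\}$ is the trace of $W(q)$, the axis $\{s=0\}$ is a $C^1$ curve tangent to the eigenspace of $\sigma$, and the local homeomorphism $g$ is increasing exactly when $\sigma>0$. (The coordinate $u$ is the projection along the local strong stable foliation. The coordinate $s$ is chosen on a fundamental domain and extended by the dynamics.)

\medskip
\emph{From here to the end of Section~\ref{s.trapping}, we assume that $f$ preserves the orientation.}

\subsection{Unstable branches}
Let $F$ be the compact set of fixed points which have an eigenvalue $\sigma\geq1$. For $p\in F$ both eigenvalues are positive. So $f$ locally preserves the sides of $W(p)$ at $p$ and, by connectedness, all along $W(p)$. We describe the side containing $\{u>0\}$; the other one is symmetric.

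The side is \emph{repelling} if $g(u)>u$ for all small $u>0$. In this case, for $a>0$ small, the forward iterates of $(0,a]\times\{0\}$ form an injectively immersed invariant curve $\Gamma$, called a \emph{branch} of $p$. We denote this side by $H_\Gamma$. The arc $\gamma=[a,g(a)]\times\{0\}$ is a fundamental domain of $\Gamma$, and $L(\Gamma):=\omega(\gamma)$ is an invariant continuum. We have
$$\overline\Gamma=\{p\}\cup\Gamma\cup L(\Gamma).$$

If the side is not repelling, there are arbitrarily small $a>0$ with $g(a)\leq a$, and then $[0,a]\times[-b,b]$ is mapped into itself. A \emph{box} at $p$ is a small rectangle $[a',a]\times[-b,b]$, $a'<0<a$, such that its non-repelling halves are mapped into themselves and $|g(u)|>|u|$ for $u\neq0$ on its repelling halves.

The branches of $p$ consist exactly of the points $x\neq p$ whose backward orbit converges to $p$. In particular, branches contain no fixed point and are pairwise disjoint.

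\begin{lemma}\label{l.continuum}
Let $p\in F$, let $H$ be the side containing $\{u>0\}$, and assume that $g(u)\geq u$ for all small $u>0$. An invariant continuum $K$ which meets both $H$ and $\DD\setminus H$ contains a segment $[0,a]\times\{0\}$ with $a>0$. In particular, if $H=H_\Gamma$, then $\overline\Gamma\subset K$.
\end{lemma}
\begin{proof}
Since $K$ is connected, $K\cap H$ accumulates on a point of $W(p)$. It then accumulates on the iterates of this point, hence on $p$. Take points of $K\cap H$ tending to $p$. If the side is repelling, their forward orbits accumulate on a point of $\gamma$. If not, $g$ has arbitrarily small positive fixed points, and one of these orbits converges to a point $(a,0)$ with $a>0$ small.

In both cases $K$ contains the endpoints of a segment $[0,a]\times\{0\}$. This segment is contained in its image, hence in $\Lambda$, and~\eqref{e.arc} applies.
\end{proof}

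\subsection{Blocks}
The set $F$ may be infinite. We cover it by the interiors of finitely many boxes $B_q$, and call the corresponding points $q\in F$ the \emph{centers}. We take the boxes so small that every fixed point in them has positive eigenvalues, hence is in $F$ or is a hyperbolic sink. They can also be chosen to avoid any given non-fixed point.

Let $I_q$ be the smallest segment of the axis $\{s=0\}$ containing the fixed points of $B_q$. It is invariant, and each non-repelling half $B$ of $B_q$ satisfies $\omega(B)\subset I_q$. The \emph{blocks} are the components of $\bigcup_q I_q$. They are finitely many disjoint invariant continua which cover $F$. An \emph{exit} of a block $I$ is a branch of a point of $I\cap F$ which is not contained in $I$.

\begin{lemma}\label{l.blocks}
\begin{enumerate}
\item Each point of a block is fixed or lies on a branch.
\item If $\Gamma$ is a branch of a point $p$ which is not a center, then $\Gamma$ is not an exit and $p\notin L(\Gamma)$. In particular there are finitely many exits.
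\item If $\Gamma$ is an exit of $I$, then $I\cap H_\Gamma=\emptyset$ and $\Gamma$ meets no block.
\end{enumerate}
\end{lemma}
\begin{proof}
The backward orbit of a non-fixed point of $I_q$ converges to a fixed point which is not a sink, hence is in $F$. This gives (1).

In (2), the point $p$ is interior to a non-repelling half of some $B_q$. This half contains $\Gamma$, so $\Gamma\subset I_q$. Thus $\Gamma$ is an interval bounded by two distinct fixed points.

In (3), Lemma~\ref{l.continuum} gives $I\cap H_\Gamma=\emptyset$, and then $I\cap\Gamma=\emptyset$ by invariance. Any block which meets $\Gamma$ contains its base point, so it would be $I$.
\end{proof}

\section{Fixed prime ends}\label{s.prime}

In this section $K$ is an invariant continuum with more than one point. No assumption is made on the entropy.

\subsection{Statement}
The set $U:=S^2\setminus K$ is connected and simply connected. Its prime end compactification $\widehat U=U\cup\TT$ is a disc with boundary circle $\TT$. Extend $f$ to a homeomorphism of $S^2$. It induces an orientation-preserving homeomorphism $\widehat f$ of $\widehat U$.

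A \emph{crosscut} is an open arc $c\subset U\cap\inte\DD$ whose two ends converge to points of $K$, possibly equal. It cuts $U$ into two components. We write $U_c$ for the one contained in $\DD$, so that $f(U_c)=U_{f(c)}$. We say that $c$ \emph{surrounds} $e\in\TT$ if $U_c$ is the trace on $U$ of a neighborhood of $e$, and that it does so \emph{closely} if this neighborhood is small. We use the following classical facts~\cite[Chapter 2]{Po}.
\begin{itemize}
\item[(P1)] A connected subset of $U$ with small diameter in $S^2$ has small diameter in $\widehat U$. So an arc of $U$ which converges to $y\in K$ also converges to a prime end. This prime end is called an \emph{access} to $y$, and $y$ is called \emph{accessible}. A prime end is an access to at most one point.
\item[(P2)] Each $e\in\TT$ is surrounded, more and more closely, by nested crosscuts $c_n$ which have disjoint closures and converge to a point of $K$. Such a point is a \emph{principal point} of $e$. It belongs to the \emph{impression} $\bigcap_n\overline{U_{c_n}}\subset K$, which depends only on $e$. Conversely, every such sequence of crosscuts defines a prime end.
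\end{itemize}
A crosscut is \emph{trapping} if $f(U_c\cup c)\subset U_c$.

\begin{theorem}\label{t.prime}
Assume that $\widehat f$ has a fixed point in $\TT$.
\begin{enumerate}
\item A fixed prime end which has no principal point in $F$ is surrounded arbitrarily closely by trapping crosscuts.
\item Every accessible point of $K$ is fixed or lies on a branch contained in $K$.
\end{enumerate}
\end{theorem}

\subsection{Choice of the crosscuts}

\begin{lemma}\label{l.free}
If $c$ surrounds a fixed prime end and $f(c)\cap c=\emptyset$, then $c$ is trapping.
\end{lemma}
\begin{proof}
The sets $U_c$ and $f(U_c)$ intersect and are cut off by disjoint crosscuts, so they are nested. The second one has smaller area.
\end{proof}

\begin{lemma}\label{l.crosscut}
Let $q$ be a principal point of $e$, and let $B$ be a small disc with $q\in\inte B$. Then some component $c$ of $\partial B\setminus K$ surrounds $e$, in such a way that the points of $\inte B$ near any point of $c$ belong to $U_c$. It surrounds $e$ arbitrarily closely if $B$ is small enough.
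\end{lemma}
\begin{proof}
Take $c_n\to q$ as in (P2), and fix a large $m$ with $q\notin\overline{c_m}$. Let $B$ be disjoint from $\overline{c_m}$ and choose $n>m$ with $c_n\subset\inte B$. The components of $\partial B\setminus K$ form a locally finite family of crosscuts in $U$. Since each one separates $U$, they are the edges of a tree whose vertices are the components of $U\setminus\partial B$.

Let $c$ be the first edge of the path from the vertex containing $c_m$ to the vertex containing $c_n$. It separates $c_m$ from $c_n$, so $U_{c_n}\subset U_c\subset U_{c_m}$. The first vertex is outside $B$ and outside $U_c$, which gives the assertion on the sides.
\end{proof}

\subsection{Proof of Theorem~\ref{t.prime}}

\paragraph{\it First item.}
Let $q\notin F$ be a principal point of the fixed prime end. By the two lemmas, it is enough to find arbitrarily small discs $B$ around $q$ such that each component of $\partial B\setminus K$ is disjoint from its image. This is clear if $q$ is not fixed, or is a hyperbolic sink.

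Otherwise both eigenvalues of $q$ are negative. Since $K\not\subset W(q)$, we may assume that $K$ meets the side containing $\{u>0\}$. There are two cases.
\begin{itemize}
\item[--] There are arbitrarily small $a>0$ with $g^2(a)<a$. For $a'$ slightly smaller than $g(a)$, the rectangle $B=[a',a]\times[-b,b]$ is mapped into its interior.
\item[--] We have $g^2(u)\geq u$ for all small $u>0$. By Lemma~\ref{l.continuum} for $f^2$, the set $K$ contains a segment $[0,a]\times\{0\}$ and its image, hence a neighborhood of $q$ in $\{s=0\}$. For any small $B$, the sign of $s$ is thus constant on each component of $\partial B\setminus K$, and $f$ reverses it.
\end{itemize}

\paragraph{\it Second item.}
Let $y\in K$ be accessible and not fixed. By (P1), an access to $y$ is not fixed by $\widehat f$. It lies in a component $J$ of $\TT\setminus\Fix(\widehat f)$, and the points of $J$ move away from one of its ends $e$.

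Let $c$ be a crosscut which surrounds $e$ closely. In $\widehat U$ it has one endpoint on each side of $e$. Let $\xi\in J$ be the endpoint on the side where $J$ is repelled. Then $\widehat f(\xi)$ is outside the closure of $U_c$ in $\widehat U$, so $c$ is not trapping. By Lemma~\ref{l.free}, $c$ meets $f(c)$. By the first item, $e$ has a principal point $q\in F$.

\medskip\noindent\emph{Step 1. Choice of $B$.}
Fix a small $b>0$. We define a disc $B$ around $q$ by
$$B\cap\{u\geq0\}=\big([0,a^+]\times[0,b]\big)\cup\big([0,a^-]\times[-b,0]\big),$$
and by the same rules in $\{u\leq0\}$. If the side is not repelling, we take $a^+=a^-$ small with $g(a^+)\leq a^+$.

Suppose that it is repelling, with branch $\Gamma$. Say that the upper quadrant is \emph{free} if $K$ is disjoint from $(0,\varepsilon]\times(0,b]$ for some $\varepsilon>0$. In this case we take $a^+$ with $g(a^+)<\varepsilon$. If it is not free, iterating points of $K$ backwards shows that $K$ meets $\{a^+\}\times[\lambda b,b]$ for arbitrarily small $a^+>0$, and we choose such a value. We choose $a^-$ in the same way. If $\Gamma\not\subset K$, then $K\cap H_\Gamma=\emptyset$ by Lemma~\ref{l.continuum}; both quadrants are free and we take $a^+=a^-$. See Figure~\ref{f.box}.

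\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw (0,-1.7)--(0,1.9) node[above]{$W(q)$};
\draw[very thick] (0,0)--(5,0) node[right]{$\Gamma$};
\draw (0,1.4)--(2.4,1.4)--(2.4,0);
\draw (2,0)--(2,-1.4)--(0,-1.4);
\draw[dashed] (0,0.5)--(4,0.5)--(4,0);
\draw[dashed] (3.33,0)--(3.33,-0.5)--(0,-0.5);
\fill (0,0) circle (1.6pt) node[left]{$q$};
\fill (2.4,0.5) circle (1.6pt) node[above right]{$w$};
\fill (1.44,1.4) circle (1.6pt) node[above]{$f^{-1}(w)$};
\end{tikzpicture}
\end{center}
\caption{The curves $\partial B$ and $f(\partial B)$ (dashed) on a repelling side.\label{f.box}}
\end{figure}

\noindent\emph{Step 2. The crosscut turns around a free corner.}
Let $c\subset\partial B$ be given by Lemma~\ref{l.crosscut}. Orient $c$ towards $\xi$ and $f(c)$ towards $\widehat f(\xi)$. The final part of $f(c)$ is outside $U_c\cup c$. Let $w$ be the last point of $f(c)$ which lies on $c$. Just after $w$ the curve $f(c)$ is outside $U_c\cup c$, hence outside $B$.

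The non-repelling halves of $B$ are mapped into themselves, so $w$ lies on a repelling side. On such a side the only points of $\partial B\cap f(\partial B)$ which can be outside $K$ are $(a^+,\lambda b)$ and $(a^-,-\lambda b)$. Up to changing the signs of the coordinates, we thus have $w=(a^+,\lambda b)$, and $u$ increases along $f(c)$ at $w$. Consequently $c$ contains $f^{-1}(w)=(g^{-1}(a^+),b)$, and $u$ increases along $c$ at this point.

The upper quadrant is free. Otherwise $K$ would meet $\{a^+\}\times[\lambda b,b]$ and would contain $(a^+,0)\in\Gamma$. It would then meet both arcs of $\partial B$ which join $w$ to $f^{-1}(w)$, whereas these two points are in $c$. Hence $c$ runs from $f^{-1}(w)$ to the corner $(a^+,b)$, and then down through $w$ towards $(a^+,0)$.

Moreover $\Gamma\subset K$. Otherwise $c$ would contain all of $\partial B\cap\{u>0\}$, and $f(c)$ would meet $c$ again after $w$, at $(a^+,-\lambda b)$. So $c$ ends at $(a^+,0)$.

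\medskip\noindent\emph{Step 3. Conclusion.}
For $u\in[a^+,g(a^+)]$, the segment $\{u\}\times(0,b]$ defines an access $\xi(u)$ to the point $(u,0)$ of $\Gamma$. By (P1), it depends continuously on $u$ and is not fixed. Since $\xi(a^+)=\xi$ and $\xi(g(a^+))=\widehat f(\xi)$, these accesses cover a fundamental domain of $J$. Every element of $J$ is therefore an access to a point of $\Gamma$, and $y\in\Gamma$. \qed

\section{No cycle}\label{s.cycle}

In this section we show that a branch stays away from the chord of its base point.

\begin{theorem}\label{t.cycle}
If $f$ has zero entropy, then $\Gamma\cup L(\Gamma)\subset H_\Gamma$ for every branch $\Gamma$.
\end{theorem}

This allows us to order the blocks. For two exits, write $\Gamma\to\Gamma'$ if $L(\Gamma)$ meets the block of which $\Gamma'$ is an exit.

\begin{corollary}\label{c.cycle}
If $f$ has zero entropy, the relation $\to$ has no cycle.
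\end{corollary}
\begin{proof}
Let $\Gamma\to\Gamma'$ be an arrow in a cycle of minimal length, with base points $p,p'$ and blocks $I,I'$. The block $I'$ meets $H_\Gamma$, so $I'\neq I$ by Lemma~\ref{l.blocks}(3). Hence $I'$ avoids $W(p)$, and $W(p')\subset H_\Gamma$.

Suppose that $p\in H_{\Gamma'}$. Since $\overline\Gamma$ also meets $I'\subset\DD\setminus H_{\Gamma'}$, Lemma~\ref{l.continuum} gives $\Gamma'\subset\overline\Gamma$, hence $\Gamma'\subset L(\Gamma)$. Then $L(\Gamma')\subset L(\Gamma)$ and $\Gamma'$ can be removed from the cycle, against minimality.

So $p\notin H_{\Gamma'}$, which gives $H_{\Gamma'}\subsetneq H_\Gamma$. This cannot hold for all the arrows of a cycle.
\end{proof}

\subsection{Cycles of intersections}

\begin{proposition}\label{p.horseshoe}
Let $\Gamma_i$, $i\in\mathbb Z/k\mathbb Z$, be branches of points $p_i$, with $k\geq1$. If each $\Gamma_{i-1}$ meets both $W(p_i)$ and $H_{\Gamma_i}$, then $f$ has positive entropy.
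\end{proposition}

The intersections may be tangencies, so we need an inclination lemma with an estimate. An \emph{$\eta$-copy} of an arc $\alpha$ is an arc in the closed $\eta$-neighborhood of $\alpha$ whose endpoints are within $\eta$ of the respective endpoints of $\alpha$. An arc \emph{enters} a side $H$ of $W(p)$ if it has one endpoint on $W(p)$ and is otherwise contained in $H$.

\begin{lemma}\label{l.copy}
Let $\Gamma$ be a branch of $p$. There are $\kappa>0$ and a neighborhood $N$ of $p$ with the following property. Let $\alpha\subset\inte N$ be an arc which enters $H_\Gamma$, and let $\beta\subset\Gamma$ be an arc. If $\eta$ is small enough and $n=\lfloor\kappa|\log\eta|\rfloor$, then each $\eta$-copy of $\alpha$ has a subarc whose image under $f^n$ is an $\eta$-copy of $\beta$.
\end{lemma}
\begin{proof}
Choose $M>\sigma$ and $\theta>\lambda$ with $M\theta<1$, and $\kappa$ with $1/|\log\theta|<\kappa<1/\log M$. As $\eta\to0$ we have
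$$M^n\eta\to0\qquad\text{and}\qquad\theta^n=o(\eta).$$
Take $C^1$ coordinates $(x_1,x_2)$ with the same axes as~\eqref{e.chart}, such that $\Gamma$ starts along $\{x_1>0,\,x_2=0\}$. On a small rectangle $N=[-a,a]\times[-b,b]$, the map $f$ preserves the sign of $x_1$ and satisfies $|x_1\circ f|\leq M|x_1|$ and $|x_2\circ f|\leq\theta|x_2|$. Reducing $b$, we may assume that the edge $\{x_1=a\}$ is mapped outside $N$. By~\eqref{e.chart}, every orbit starting in $N\cap\{x_1>0\}$ leaves $N$.

Fix $m$ with $f^{-m}(\beta)\subset(0,a)\times\{0\}$, and put $\ell=n-m$. Let $\alpha'$ be an $\eta$-copy of $\alpha$, starting from its endpoint near $W(p)$. For $\eta$ small, its initial point and all its points with $x_1\leq0$ stay in $N$ during $\ell$ iterates, with $|x_1|=O(M^n\eta)$. Its final point leaves $N$ in bounded time.

Let $\alpha''$ be the maximal initial subarc whose iterates up to time $\ell$ lie in $N$. One of the corresponding iterates of its final point lies on $\partial N$, necessarily on the edge $\{x_1=a\}$. It is the $\ell$-th one, since this edge is mapped outside $N$. Thus $f^\ell(\alpha'')$ runs from $x_1=o(1)$ to $x_1=a$ inside $\{|x_2|\leq b\,\theta^\ell\}$. It contains an $o(\eta)$-copy of $f^{-m}(\beta)$, whose image under the Lipschitz map $f^m$ is an $\eta$-copy of $\beta$.
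\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.horseshoe}]
Each $\Gamma_{i-1}$ contains an arc $\alpha_i$ which enters $H_{\Gamma_i}$, and its endpoint on $W(p_i)$ is not fixed. Replace $\alpha_i$ by a forward iterate of a short initial subarc. We may then assume that $\alpha_i$ and $f(\alpha_i)$ are disjoint, enter $H_{\Gamma_i}$, and are as close to $p_i$ as Lemma~\ref{l.copy} requires.

Fix $\eta$ so small that the closed $\eta$-neighborhoods $V_0$ of $\alpha_0$ and $V_1$ of $f(\alpha_0)$ are disjoint, and that the lemma applies to all these arcs. The time $n$ in the lemma does not depend on $\alpha$ or $\beta$. Going once around the cycle, we get $T\geq1$ such that every $\eta$-copy of $\alpha_0$ or of $f(\alpha_0)$ has subarcs that $f^T$ maps onto $\eta$-copies of $\alpha_0$ and of $f(\alpha_0)$. Every finite itinerary in $\{V_0,V_1\}$ is thus followed by an orbit of $f^T$, and the entropy is at least $(\log2)/T$.
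\end{proof}

\subsection{Proof of Theorem~\ref{t.cycle}}
Let $\Gamma$ be a branch of $p$. Proposition~\ref{p.horseshoe} with $k=1$ shows that $\Gamma$ avoids $W(p)$, so $\Gamma\subset H_\Gamma$. If $L(\Gamma)\not\subset H_\Gamma$, then $L(\Gamma)$ meets $W(p)$ and so contains $p$. Let us call such a branch \emph{recurrent}. By Lemma~\ref{l.blocks}(2) there are finitely many recurrent branches. If there is one, repeated use of the next lemma produces a cycle as in Proposition~\ref{p.horseshoe}, which is a contradiction. The lemma therefore completes the proof.

\begin{lemma}
If $\Gamma$ is a recurrent branch of $p$, then some recurrent branch $\Gamma'$ meets both $W(p)$ and $H_\Gamma$.
\end{lemma}
\begin{proof}
Let $K=\overline\Gamma$ and $\gamma=[a,g(a)]\times\{0\}$. There are points of $\bigcup_{n\geq0}f^n(\gamma)$ which tend to $p$. They lie in $H_\Gamma$ but not in $(0,a)\times\{0\}$, so they satisfy $u>0$ and $s\neq0$. By~\eqref{e.chart}, their backward orbits accumulate on a point $y\in K\cap W(p)$ different from $p$.

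The side of $W(p)$ opposite to $H_\Gamma$ is disjoint from $K$, so $y$ and $p$ are accessible through it. By (P1), all the arcs of this side which converge to $p$ define the same prime end. This prime end is fixed, since $f$ preserves the side near $p$. By Theorem~\ref{t.prime}(2), the point $y$ lies on a branch $\Gamma'\subset K$.

This branch is contained in $H_\Gamma\cup W(p)$ but not in $W(p)$, so it meets $H_\Gamma$. Lemma~\ref{l.continuum} then gives $\Gamma\subset\overline{\Gamma'}$. Either $\Gamma'=\Gamma$, or $\Gamma\subset L(\Gamma')$ and hence $\overline{\Gamma'}\subset K\subset L(\Gamma')$. In both cases $\Gamma'$ is recurrent.
\end{proof}

\section{Trapping discs}\label{s.trapping}

From now on $f$ has zero entropy. We build attractors, and thus trapping discs, around the sets $L(\Gamma)$ and around the blocks. This gives the following statement.

\begin{theorem}\label{t.trapping}
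No branch meets $\cR$, and every point of $\cR$ close enough to $F$ is fixed.
\end{theorem}

\subsection{The accumulation set of a branch}

\begin{proposition}\label{p.attractor}
Let $\Gamma$ be a branch, $A$ an attractor containing $F\cap L(\Gamma)$, and $O$ a neighborhood of $L(\Gamma)$. Then there is an attractor $A'$ with $L(\Gamma)\subset A'\subset A\cup O$.
\end{proposition}
\begin{proof}
Let $p$ be the base point, $K=\overline\Gamma$ and $L=L(\Gamma)$. By Theorem~\ref{t.cycle}, $p\notin L$, and we may assume that $p\notin O$. From the definition of $L$,
\begin{equation}\label{e.L}
\omega(X)\subset L\quad\text{for every compact set }X\subset K\setminus\{p\}.
\end{equation}
Near $p$, the set $K$ is an arc ending at $p$. The small circles around $p$ define a fixed prime end $e_p$, and no other prime end has $p$ in its impression. The other prime ends close to $e_p$ are the accesses to the points of $\Gamma$ close to $p$, so $e_p$ is repelling on $\TT$. Hence the remaining fixed prime ends form a compact set $Z$, and every forward orbit in $\TT\setminus\{e_p\}$ converges to a point of $Z$.

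Let $e\in Z$. Its impression is invariant, so it lies in $L$ by~\eqref{e.L}. Thus $\overline{U_c}\subset O$ when $c$ surrounds $e$ closely. By Theorem~\ref{t.prime}(1), we can choose such a crosscut of one of two types.
\begin{itemize}
\item[--] The crosscut $c$ lies close to a point of $F\cap L$, so that $\omega(\overline c)\subset A$. Since $\partial U_c\subset c\cup(K\cap\overline{U_c})$, properties~\eqref{e.area} and~\eqref{e.L} give $\omega(U_c)\subset A\cup L$.
\item[--] The crosscut $c$ is trapping. Then $\omega(U_c)\subset\overline{f(U_c)}\subset U_c\cup(K\setminus\{p\})$. Since $\omega(U_c)\cap K$ is invariant, \eqref{e.L} gives $\omega(U_c)\subset U_c\cup L$.
\end{itemize}
Finitely many of these crosscuts $c_1,\dots,c_m$ suffice to surround all the points of $Z$. Put
$$A':=A\cup L\cup\omega(U_{c_1})\cup\dots\cup\omega(U_{c_m})\subset A\cup O.$$
This set is compact and invariant. Each point of $A'\setminus L$ is in $A$ or in some $U_{c_i}$, so it has a neighborhood $V$ with $\omega(V)\subset A'$. It remains to find such a neighborhood of $L$.

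Let $V_0$ be a small disc around $p$, disjoint from $L$. The set $V_0\cap U$ is the trace of a neighborhood of $e_p$. Any other prime end has a neighborhood whose trace is mapped by an iterate of $f$ into some $U_{c_i}$. Finitely many of these neighborhoods cover $\TT$, and the union of their traces with $K$ is a neighborhood $V$ of $K$ in the plane. Using~\eqref{e.L} for the points of $K$, we get $\omega(V\setminus V_0)\subset A'$.
\end{proof}

\subsection{Adding a block}

\begin{lemma}\label{l.gluing}
Let $I$ be a block, $E$ the union of its exits, and $A'$ an attractor which contains $L(\Gamma)$ for each exit $\Gamma$ of $I$. Then $A:=I\cup E\cup A'$ is an attractor.
\end{lemma}
\begin{proof}
The set $A$ is compact and invariant. Call a point \emph{good} if it has a neighborhood $V$ with $\omega(V)\subset A$. The points of $E\cup A'$ are good, since they lie in the basin of $A'$. So are the hyperbolic sinks of $I$. Any other point of $I$ which is not a center is interior to a non-repelling half of a box $B_q$ with $I_q\subset I$, so it is good too.

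Let $q\in I$ be a center. Its non-repelling halves are attracted by $I_q$, so we only have to consider a repelling side. The corresponding branch $\Gamma$ lies in $I\cup E$ and consists of good points. For $b$ small, $V=[a,g(a)]\times[-b,b]$ thus satisfies $\omega(V)\subset A$.

Orbits leave $B=[0,a]\times[-b,b]$ through $V$. Consider a limit of points $f^{n_j}(x_j)$ with $x_j\in B$ and $n_j\to\infty$, and pass to a subsequence. If at time $n_j$ the orbit of $x_j$ has not left $B$, or first left it a bounded number of steps earlier, then the limit is in $\overline\Gamma$ by~\eqref{e.chart}. Otherwise it is in $\omega(V)$. Hence $\omega(B)\subset A$ and $q$ is good.
\end{proof}

\subsection{Proof of Theorem~\ref{t.trapping}}
Write $I'\prec I$ when $L(\Gamma)$ meets the block $I'$ for some exit $\Gamma$ of $I$, and take the transitive closure. By Corollary~\ref{c.cycle}, this is a strict order on the finite set of blocks.

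We construct by induction an attractor $A'_I$ which contains $L(\Gamma)$ for all the exits $\Gamma$ of $I$, and which meets only blocks $I'\prec I$. Lemma~\ref{l.gluing} then gives an attractor $A_I=I\cup E\cup A'_I$, which meets only blocks $I'\preceq I$ by Lemma~\ref{l.blocks}(3).

Assume that this is done for all $I'\prec I$, and let $\Gamma$ be an exit of $I$. Let $A$ be the union of the $A_{I'}$ over the blocks $I'$ which meet $L(\Gamma)$, and let $O$ be the complement of the other blocks. Proposition~\ref{p.attractor} gives an attractor containing $L(\Gamma)$. We let $A'_I$ be the union of these attractors over the exits of $I$; it is empty if there is no exit.

Now let $z$ be a point of a branch $\Gamma$ of $p$. Perform the construction with boxes that avoid $z$. Then $\Gamma$ is an exit of the block $I$ containing $p$, so $z$ is in the basin of $A'_I$. It is not in $A'_I$, since $p\notin A'_I$. By (C2), $z\notin\cR$.

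Finally, a point of $\cR$ close to a block $I$ is in the basin of $A_I$, hence in $A_I$ by (C2), and it is not in $A'_I$. It lies on no branch, so it is fixed by Lemma~\ref{l.blocks}(1). \qed

\section{Renormalization}\label{s.renormalization}

We now prove Theorems~\ref{t.main} and~\ref{t.dichotomy}. The map $f$ has zero entropy and may reverse the orientation; the previous sections apply to its even iterates.

\subsection{Periodic orbits}

\begin{corollary}\label{c.isolated}
Let $p$ be a periodic point.
\begin{enumerate}
\item The point $p$ lies in an invariant, open and closed subset of $\cR$ which consists of periodic points with bounded period.
\item If the $\alpha$- or $\omega$-limit set of a point contains $p$, then it is the orbit of $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $k$ be the period of $p$ and $h=f^{2k}$. Let $P$ be the set of fixed points of $h$ which are hyperbolic sinks or have an eigenvalue $\geq1$. It is $f$-invariant and contains $p$. The other fixed points of $h$ have an eigenvalue $\leq-1$. They form a closed set and are isolated in $\Fix(h)$, so $P$ is open and closed in $\Fix(h)$. By Theorem~\ref{t.trapping} applied to $h$, and by (C2) near the sinks, $P$ is open in $\cR$. This gives (1).

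It is enough to prove (2) for $h$, and the case of a hyperbolic sink is clear. Suppose that a limit set contains $p$ and another point, and take a box at $p$ which avoids that point. The half-orbit contains infinitely many disjoint segments which start closer and closer to $p$, stay in the box, and then leave it. They can leave only through a repelling half, so they accumulate on a point of a branch. This point is in $\cR$ by (C1), contradicting Theorem~\ref{t.trapping}.
\end{proof}

\begin{proposition}\label{p.periodic}
If $f$ has a periodic point $p$ of period $k>1$, then $f$ is renormalizable.
\end{proposition}
\begin{proof}
This is clear for a hyperbolic sink. Otherwise take the coordinates~\eqref{e.chart} for $f^k$. Suppose that a side, say $\{u>0\}$, is not repelling for $f^{2k}$, so that $g^2(a)\leq a$ for arbitrarily small $a>0$. Let $D=[0,a]\times[-b,b]$ if $g$ is increasing, and $D=[g(a),a]\times[-b,b]$ if $g$ is decreasing. For $a,b$ small, $D$ is a disc of period $k$.

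In the remaining case $p$ has two branches for $f^{2k}$. Let $\Gamma$ be the one such that $f(p)\notin H_\Gamma$. By Theorem~\ref{t.trapping}, (C1) and (C2), each $z\in\Gamma$ is in the basin of an attractor of $f$ which does not contain $z$, and hence does not contain $p$. Covering a fundamental domain by finitely many such basins, we get an attractor $A\not\ni p$ whose basin contains $\Gamma$. This basin is disjoint from $W(p)$.

The connected sets $\Gamma\cup L(\Gamma)$ and $f(\Gamma\cup L(\Gamma))$ lie in the basin. The first one is in $H_\Gamma$. The second one accumulates on $f(p)$, so it is in the other side. The component of $A$ containing $L(\Gamma)$ is therefore not fixed, and Lemma~\ref{l.discs}(2) concludes.
\end{proof}

\subsection{Aperiodic measures}\label{ss.aperiodic}

\begin{proposition}\label{p.aperiodic}
Every non-atomic ergodic measure $\mu$ is supported on an attractor which contains no fixed point.
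\end{proposition}

Let $S(x)=\{y: d(f^n(x),f^n(y))\to0\}$. These Borel sets form a partition of $\DD$, and $W(x)\subset S(x)$.

\begin{lemma}\label{l.sides}
For $\mu$-almost every $x$, the sets $S(f^i(x))$, $i\geq0$, are pairwise disjoint, and for each $k\geq1$ the forward $f^k$-orbit of $x$ visits both sides of $W(x)$ infinitely often.
\end{lemma}
\begin{proof}
Almost every $x$ is recurrent and not periodic. If $S(f^i(x))=S(f^j(x))$, taking the limit along return times of $x$ gives $f^i(x)=f^j(x)$, so $i=j$. The measure of these disjoint sets does not decrease with $i$, so $\mu(S(x))=0$.

The measure $\mu$ is the average of finitely many $f^k$-ergodic measures $\nu$, and the $f^k$-orbit of $\nu$-almost every point accumulates on all of $\supp\nu$. Let $Y$ be the set of points $x\in\supp\nu$ as above for which one side $H(x)$ of $W(x)$ is disjoint from $\supp\nu$. It is enough to show that $Y$ has measure zero.

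If $x,x'\in Y$ and $S(x)\neq S(x')$, then the two chords are disjoint, $x'\notin H(x)$ and $x\notin H(x')$. So the open sets $H(x)$ and $H(x')$ are disjoint. It follows that $Y$ is covered by countably many sets $S(x)$ of measure zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.aperiodic}]
Choose $x$ with $x\in\omega(x)=\supp\mu$, such that Lemma~\ref{l.sides} holds at $x$ and at $f(x)$. The chords $W_1=W(x)$ and $W_2=W(f(x))$ are disjoint. They cut $\DD$ into a side $H_1$ of $W_1$, a side $H_2$ of $W_2$, and a middle region $R$. By the lemma, there are $k\geq1$ and then a positive multiple $n$ of $k$ such that
\begin{equation}\label{e.times}
f^k(x)\in H_2,\qquad f^{k+1}(x)\notin H_2,\qquad f^n(x)\in H_1.
\end{equation}

By Corollary~\ref{c.isolated}(1) and (C3), for each $p\in\Fix(f^n)$ there is an attractor containing exactly one of $p$ and $x$. An attractor meets $\Fix(f^n)$ in an open and closed subset, so finitely many of them suffice. Let $A$ be the intersection of $\Lambda$ with those which contain $x$, and let $A'$ be the union of the others. Then
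$$x\in A\setminus A'\qquad\text{and}\qquad\Fix(f^n)\cap A\subset A'.$$
The attractor $A'$ avoids $W_1\cup W_2$, since otherwise it would contain $\omega(x)\ni x$.

Let $C$ be the component of $A$ containing $x$. If $f(C)\neq C$, the orbit of $C$ is the required attractor. We assume that $f(C)=C$, and reach a contradiction by computing a fixed point index~\cite[Chapter VII]{Do} in two ways.

The set $C$ is an attractor, and the continuum $C\cup f(W_1)\cup f(W_2)$ lies in its basin. By Lemma~\ref{l.discs}(1), this continuum is contained in a disc $N\subset\inte\DD$ with $f(N)\subset\inte N$ and $\omega(N)=C$. Let $\rho\colon\DD\to N$ be a retraction. For $j\in\{k,n\}$ put
$$\phi_j:=f^{j-1}\circ\rho\circ f\colon\DD\to N.$$
This map coincides with $f^j$ on $N\cup W_1\cup W_2$. Its fixed points are those of $f^j$ in $C$, and they lie in $A'\cap C$. Let $\iota(j)$ be the index of $\phi_j$ in $R$.

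\smallskip\noindent\emph{First computation.}
By Lemma~\ref{l.sides}, the arc $\phi_j(W_i)$ is disjoint from $W_i$, so it lies in one side of $W_i$. Straighten $W_i$ to a diameter, and deform $\phi_j$ linearly to a constant map with value in the interior of that side. No fixed point appears on $W_i\cup\partial\DD$. So the index of $\phi_j$ in $H_i$ is $1$ if $\phi_j(W_i)\subset H_i$, and $0$ otherwise. The total index is $1$, and~\eqref{e.times} gives $\iota(k)=1$ and $\iota(n)\leq0$.

\smallskip\noindent\emph{Second computation.}
By Lemma~\ref{l.discs}(2), the components of the attractor $A'\cap C$ have disjoint neighborhoods in $N\setminus(W_1\cup W_2)$ which are trapping discs. Such a disc contributes $1$ to the index of $\phi_j$ if its period divides $j$, and contains no fixed point of $\phi_j$ otherwise. So $\iota(j)$ is the number of these discs which lie in $R$ and whose period divides $j$. Since $k$ divides $n$, we get $\iota(k)\leq\iota(n)$, a contradiction.
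\end{proof}

\subsection{Proof of Theorems~\ref{t.main} and~\ref{t.dichotomy}}

\paragraph{\it First case: there is a non-atomic ergodic measure.}
Let $C$ be a component of an attractor, with period $m$, which carries a non-atomic ergodic measure $\nu$ of $f^m$. We can start with $C=\Lambda$ and $m=1$. Proposition~\ref{p.aperiodic} gives an attractor $A$ of $f^m$ which supports $\nu$ and contains no fixed point of $f^m$. The $f$-orbit of $A\cap C$ is an attractor of $f$.

Let $C'$ be a component of $A\cap C$ with $\nu(C')>0$. Its period $m'$ under $f$ is a multiple of $m$, and $m'\neq m$ by Lemma~\ref{l.discs}(2). The normalized restriction of $\nu$ to $C'$ is ergodic for $f^{m'}$, so the construction can be repeated. We obtain a decreasing sequence of components whose periods tend to infinity. Lemma~\ref{l.discs}(2) surrounds them by nested trapping discs, so $f$ is infinitely renormalizable.

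\paragraph{\it Second case: every ergodic measure is carried by a periodic orbit.}
Every non-empty compact invariant set now contains a periodic point. By Corollary~\ref{c.isolated}(2), all $\alpha$- and $\omega$-limit sets of points are periodic orbits. If there were periodic orbits with periods tending to infinity, a Hausdorff limit of them would contain a periodic point, contradicting Corollary~\ref{c.isolated}(1). So $f$ is generalized Morse-Smale. This proves Theorem~\ref{t.dichotomy}.

\medskip
If $f$ is not renormalizable, we are in the second case, and all the periodic points are fixed by Proposition~\ref{p.periodic}. Every forward orbit thus converges to a fixed point. This proves Theorem~\ref{t.main}. \qed

\subsection{Global renormalization}\label{ss.global}

\begin{theoremAprime}
Let $f$ be mildly dissipative, with zero topological entropy. There are finitely many disjoint trapping discs of period at least $2$ (possibly none) such that the chain-recurrent points outside these discs are periodic, with bounded period.
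\end{theoremAprime}
\begin{proof}
By Corollary~\ref{c.isolated}(1), the set $X$ of non-periodic points of $\cR$ is compact and invariant. For $z\in X$, the set $\omega(z)\subset X$ supports a non-atomic ergodic measure. By Proposition~\ref{p.aperiodic}, $z$ is in the basin of an attractor without fixed point. Finitely many such basins cover $X$, and by (C2) the union $A$ of the corresponding attractors contains $X$.

Lemma~\ref{l.discs}(2) surrounds the components of $A$ by disjoint trapping discs of period at least $2$. The set $\cR\setminus A$ is compact by (C2) and consists of periodic points. Their periods are bounded by Corollary~\ref{c.isolated}(1).
\end{proof}

\end{document}
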